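\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\RLP{\textsc{Ring Loading Problem}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{An additive bound of $\frac{16}{13}D$ for the ring loading problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \RLP{}, demands between the nodes of a cycle must be routed unsplittably so that the maximum edge load is small. We show that every split routing can be made unsplittable at the price of at most~$\frac{16}{13}D$ additional load per edge, where~$D$ is the largest demand value. The best previous bound is~$\frac54D$, due to Unda (2026); it followed the bounds~$\frac32D$ of Schrijver, Seymour, and Winkler, $\frac{19}{14}D$ of Skutella, and~$\frac{13}{10}D$ of D\"aubel. For pairwise crossing demands our bound drops to~$\frac{17}{14}D$, provided that no demand of value close to~$\frac12D$ is split very unevenly. The proof views greedy roundings as multivalued maps between circles and compares their degrees.
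\end{abstract}

\section{Introduction}

The input of the \RLP{} is an undirected cycle together with a demand $d_{i,j}\geq0$ for every pair of nodes~$i,j$. An \emph{unsplittable routing} sends each demand along one of the two paths between its end nodes, whereas a \emph{split routing} may divide it between the two. The load of an edge is the total amount sent through it. We write~$L$ and~$L^*$ for the smallest possible maximum load of an unsplittable and of a split routing, respectively, and~$D$ for the largest demand value. Our subject is the size of~$L-L^*$ in terms of~$D$.

\paragraph{Known results.}
The problem comes from the design of SONET rings and was introduced by Cosares and Saniee~\cite{CS}, who showed that it is NP-hard. Schrijver, Seymour, and Winkler~\cite{SSW} round any split routing with a load increase of at most~$\frac32D$, and Khanna~\cite{Khanna} derives an approximation scheme from this. Skutella~\cite{Skutella} lowers the bound to~$\frac{19}{14}D$ by a crossover of greedy solutions, and D\"aubel~\cite{Daeubel} refines that method to get~$\frac{13}{10}D$. Recently, Unda~\cite{Unda} reached~$\frac54D$ by counting how often greedy solutions wrap around a strip of width~$D$.

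As for lower bounds, Skutella~\cite{Skutella} gives an instance with $L=L^*+\frac{11}{10}D$. Georgiev, G\'omez-Serrano, Tao, and Wagner~\cite{GGTW} found a split routing that forces an increase of~$1.119D$, and computational certificates for~$\frac98D$ are reported in~\cite{Unda}.

\paragraph{Our contribution.}
We prove the following bound.

\begin{theorem}\label{thm:main}
For every split routing of an instance of the \RLP{} there is an unsplittable routing whose load on each edge is larger by at most~$\frac{16}{13}D$. In particular, $L\leq L^*+\frac{16}{13}D$.
\end{theorem}

After scaling and a standard reduction, Theorem~\ref{thm:main} is the case~$D=13$ of the next statement. In that case the extra assumption is void.

\begin{theorem}\label{thm:general}
Let $13\leq D\leq14$, and let $u_t,v_t\geq0$ with $d_t:=u_t+v_t\leq D$ for $t=1,\dots,m$. Assume that $\min\{u_t,v_t\}\geq D-13$ whenever $6<d_t<D-6$. Then there are $z_t\in\{v_t,-u_t\}$ with
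\begin{equation}\label{eq:perf}
\max_{k=1,\dots,m}\,\Bigl\lvert\,\sum_{t=1}^kz_t-\sum_{t=k+1}^mz_t\,\Bigr\rvert\leq D+3\enspace.
\end{equation}
\end{theorem}

The case $D=14$ gives the bound~$\frac{17}{14}D$ for pairwise crossing demands, provided that every demand of value strictly between~$\frac37D$ and~$\frac47D$ sends at least~$\frac1{14}D$ in each direction.

The value~$\frac54$ is a natural limit of the earlier approach. For a target of~$D+\eps$, Unda's counting argument handles demands within~$2\eps$ of~$0$ or of~$D$, and these ranges cover all values only if~$\eps\geq\frac14D$. Our new ingredient is a way to handle any number of the remaining demands of medium size. At each of them we roll part of the strip up into a circle. If there is no good rounding, greedy solutions define multivalued maps between these circles whose jumps are so short that each map has a degree. The product of the degrees around the ring is~$-1$, and we show that no single degree can be~$-1$.

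\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:small-big} treats stretches of small and big demands, and Section~\ref{sec:medium} introduces the circles and a crossover operation on them. In Section~\ref{sec:degree} we define degrees and show that they multiply. Section~\ref{sec:orientation} completes the proof.

\section{Preliminaries}
\label{sec:prelim}

We use the following reduction from~\cite{SSW}; see also~\cite[Section~2]{Skutella}. Any split routing can be changed, without increasing any load, so that the demands that remain split cross pairwise. After discarding the other demands and suppressing unused nodes, we have a ring with~$2m$ nodes and demands $d_t=u_t+v_t\leq D$ between nodes~$t$ and~$t+m$. Here~$u_t$ units are sent clockwise and~$v_t$ units counterclockwise. Unsplittable routings correspond to vectors~$z$ with $z_t\in\{v_t,-u_t\}$, and the largest load increase is the left-hand side of~\eqref{eq:perf}, the \emph{additive performance} of~$z$. Thus Theorem~\ref{thm:general} implies Theorem~\ref{thm:main}.

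\emph{Until the end of Section~\ref{sec:orientation} we fix a counterexample to Theorem~\ref{thm:general} with~$m$ minimal.} In particular, all~$d_t$ are positive. We extend the data to all~$t\in\BZ$ by $(u_{t+m},v_{t+m}):=(v_t,u_t)$ and $z_{t+m}:=-z_t$. The additive performance is then $\max_k\lvert z_{k+1}+\dots+z_{k+m}\rvert$, so we are free to shift the indices.

We think of demand~$t$ as a \emph{step} from time~$t-1$ to time~$t$, in which one goes \emph{up} by~$v_t$ or \emph{down} by~$u_t$. The step is \emph{small} if~$d_t\leq6$, \emph{big} if~$d_t\geq D-6$, and \emph{medium} otherwise.

\begin{observation}\label{obs:merge}
No medium step is directly preceded by a small step.
\end{observation}

\begin{proof}
Otherwise merge the two steps by adding their $u$-values and their $v$-values. The new instance satisfies the assumptions of Theorem~\ref{thm:general} and is shorter, so it has a solution satisfying~\eqref{eq:perf}. Let both original steps follow the direction of the merged step. The one additional signed sum in~\eqref{eq:perf} lies between its two neighbors. Hence the original instance has a solution as well.
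\end{proof}

Let $r:=D/2$ and let $S:=[-r,r]$ be the \emph{strip}. A \emph{walk} consists of points~$y_t\in S$ at consecutive times and choices $z_t\in\{v_t,-u_t\}$. Its \emph{cost} is $\sum_t\lvert y_t-y_{t-1}-z_t\rvert$. So after each step a walk may \emph{jump}, paying the length of the jump, and only the point reached after the jump has to lie in~$S$. A walk without jumps is a \emph{pattern}. The next observation is a form of the crossover operation of~\cite{Skutella}.

\begin{observation}\label{obs:walk}
Every walk from a point~$y$ at time~$t$ to the point~$-y$ at time~$t+m$ has cost greater than~$3$. In particular, $\lvert p(t)+p(t+m)\rvert>3$ for every pattern~$p$ defined at both times.
\end{observation}

\begin{proof}
Shift the indices so that the walk starts at time~$0$, and put $e_t:=y_t-y_{t-1}-z_t$. Then
\[
\sum_{t=1}^kz_t-\sum_{t=k+1}^mz_t=2y_k-\sum_{t=1}^ke_t+\sum_{t=k+1}^me_t\enspace.
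\]
So the additive performance of~$z$, which exceeds~$D+3$, is at most~$D$ plus the cost.
\end{proof}

Put $g_t:=(v_t-u_t)/2$. Let $c_t:=0$ if step~$t$ is small or big, and let~$c_t$ be the point of~$[-3,3]$ closest to~$g_t$ if it is medium. A pattern~$p$ is \emph{greedy} if in every step it picks an option for which~$p(t)$ is closest to~$c_t$; in a tie both options are allowed. Equivalently,
\begin{equation}\label{eq:greedy}
p(t)\leq c_t+\tfrac12d_t\ \text{ if $p$ goes up,}\qquad p(t)\geq c_t-\tfrac12d_t\ \text{ if $p$ goes down.}
\end{equation}
Since $\lvert c_t\rvert+\frac12d_t\leq r$, a greedy pattern can be started anywhere in~$S$ and continued forever. If~$p$ is greedy, then so is $t\mapsto-p(t+m)$. A pattern is \emph{backward greedy} at step~$t$ if, given~$p(t)$, the point~$p(t-1)$ is an option closest to~$0$. Such choices also stay in~$S$.

We will often use the following fact, with spaces of patterns carrying the product topology.

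\begin{observation}\label{obs:constant}
Let~$X$ be compact, let $\theta\colon X\to\BR$ be continuous with image an interval, and let $\nu\colon X\to\BZ$ be continuous. If~$\nu$ is constant on each fiber of~$\theta$, then~$\nu$ is constant.
\end{observation}

\begin{proof}
The images under~$\theta$ of the level sets of~$\nu$ are finitely many disjoint compact sets whose union is an interval.
\end{proof}

\section{Stretches of small and big demands}
\label{sec:small-big}

For a pattern~$p$ on a given time interval, let~$N(p)$ be the number of big steps in which~$p$ goes down. We write $[x>y]$ for the number that is~$1$ if~$x>y$ and~$0$ otherwise. The next lemma is a variant of Unda's non-crossing invariant~\cite[Lemma~3.2]{Unda}.

\begin{lemma}\label{lem:count}
Let~$a$ and~$b$ be patterns from time~$t'$ to time~$t''$, with no medium step in between. Suppose that~$a$ is greedy, that $\lvert a(t)-b(t)\rvert>3$ at all times, and that
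\begin{enumerate}[(i)]
\item $b$ is backward greedy at every step with $d_t<D-3$, or
\item $\lvert a(t')-b(t')\rvert\leq D-3$.
\end{enumerate}
Then $N(a)+[a(t'')>b(t'')]=N(b)+[a(t')>b(t')]$.
\end{lemma}

\begin{proof}
Only steps in which~$a$ and~$b$ make different choices matter. Let~$d$ be the value of such a step. If the step is small, the two patterns keep their order, because they are more than~$3$ apart before and after it. If it is big, we show that the upper pattern goes down and becomes the lower one. This proves the lemma.

If the patterns move apart in a small or big step, then by~\eqref{eq:greedy} their new distance is at most~$\frac12d+r$. It also exceeds~$d+3$, which is impossible for a big step. It remains to exclude that they approach each other in a big step without changing their order. In that case their distance before the step exceeds~$d+3$, and so~$d<D-3$.

Under~(i), $b$ is then backward greedy at this step, and the distance before the step is at most $\frac12d+r\leq d+3$, a contradiction. Under~(ii), induction shows that the distance never exceeds~$D-3$, which is at most~$d+3$ for a big step. Indeed, a change of order leaves a distance below~$D-3$, and moving apart in a small step leaves a distance of at most $3+r\leq D-3$.
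\end{proof}

The following consequence is implicit in~\cite{Unda}.

\begin{lemma}\label{lem:exists}
There is a medium step.
\end{lemma}

\begin{proof}
Suppose not. For~$s\in S$, consider on the times~$0,\dots,m$ a greedy pattern~$a$ starting at~$-s$ and a backward greedy pattern~$b$ ending at~$s$. We can continue~$b$ by $t\mapsto-a(t-m)$, so Observation~\ref{obs:walk} gives $\lvert a(t)-b(t)\rvert>3$ at all times. By Lemma~\ref{lem:count},
\[
\nu:=N(a)+[a(m)>s]=N(b)+[-s>b(0)]\enspace.
\]
Hence~$\nu$ depends only on~$s$, and by Observation~\ref{obs:constant} it is constant.

If there is no big step, then $\nu(r)=0$ and $\nu(-r)=1$, a contradiction. Otherwise we may assume that step~$m$ is big. For $s=\pm\frac12d_m$ we can choose the two patterns~$b$ so that they agree up to time~$m-1$, where both are at~$-g_m$. The one for~$+\frac12d_m$ then goes up and the other goes down. The second formula for~$\nu$ gives $\nu(-\frac12d_m)\geq\nu(\frac12d_m)+1$, again a contradiction.
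\end{proof}

\section{Crossover at demands of medium size}
\label{sec:medium}

Let $\dots<t_0<t_1<\dots$ be the medium steps, with $t_{i+n}=t_i+m$ for some~$n\geq1$. We call time~$t_i$ \emph{stage~$i$}. When discussing a single medium step we drop its index and write $\delta:=D-d$. Both~$d$ and~$\delta$ lie in $(6,D-6)\subseteq(6,8)$. The assumption $\min\{u,v\}\geq D-13$ yields
\begin{equation}\label{eq:medium}
\lvert g\rvert+\tfrac12d=\max\{u,v\}\leq7,\qquad\lvert g\rvert+d-4\leq r,\qquad\lvert g\rvert\leq10-r\enspace.
\end{equation}

Let $J_i:=[g-4,g+4]$ for the medium step~$t_i$. \emph{The result~$y$ of a greedy choice in this step lies in~$J_i$.} Indeed, if the choice is up, then $y\geq v-r=g-\frac12\delta$ and $y\leq c+\frac12d\leq g+4$. The last inequality is clear if~$c\leq g$; otherwise~$c=-3$ and it follows from~\eqref{eq:medium}. The other choice is symmetric.

We roll~$J_i$ up into the circle $C:=\BR/8\BZ$ and write~$\lVert x\rVert$ for the distance from~$x$ to~$8\BZ$. As~$J_i$ may stick out of the strip, let~$\pi(x)$ denote the point of~$S$ closest to~$x$.

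A \emph{track~$P$ from stage~$i$} consists of a point~$x\in J_i$ and an infinite greedy pattern~$p$ that starts at~$\pi(x)$ at time~$t_i$. Its \emph{positions} in~$C$ are
\[
P_i:=x\bmod8\qquad\text{and}\qquad P_k:=p(t_k)\bmod8\quad\text{for $k>i$.}
\]
For $k>i$, the \emph{tail} of~$P$ is the track from stage~$k$ given by the point~$p(t_k)$ and the rest of~$p$. The tracks from a fixed stage form a compact space.

The next lemma says that two tracks can be crossed over at a cost given by distances on the circle, although the corresponding points may be far apart in the strip.

\begin{lemma}\label{lem:crossover}
Let $i\leq k\leq i+n$, let~$P$ be a track from stage~$i$, and let~$Q$ be a track from stage~$k$. Then
\[
\lVert P_k-Q_k\rVert+\lVert Q_{i+n}+P_i\rVert>3\enspace.
\]
\end{lemma}

\begin{proof}
For $k\in\{i,i+n\}$ the triangle inequality reduces the claim to $\lVert P_{i+n}+P_i\rVert>3$ for a single track. So if the lemma fails, we have one or two greedy \emph{pieces} that together cover~$m$ consecutive steps. Each piece ends with a medium step and is followed by a \emph{hop} from the result~$y$ of this step to a point~$\pi(x)$ with $x\in[g-4,g+4]$. The last hop leads to the negative of the initial point, and the lengths~$\lVert y-x\rVert$ of the hops sum to at most~$3$. By repeating this round with alternating signs, we may begin it at any step. We turn it into a walk that contradicts Observation~\ref{obs:walk}.

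Put $h:=r-6$ and fix a starting point, to be chosen below. Call a point~$y\in S$ at a later time \emph{safe with budget~$E$} if there are walks from the starting point that arrive at this time
\begin{enumerate}[(a)]
\item at~$y$, with cost at most~$E$;
\item at one of the points $r,h$, with cost at most $E+r+y$;
\item at one of the points $-r,-h$, with cost at most $E+r-y$.
\end{enumerate}
If $y\geq-3$, then~(b) follows from~(a) by a jump to~$h$. Likewise, (c) follows from~(a) if~$y\leq3$. If~$y$ is safe with budget~$E$, then every~$y'\in S$ is safe with budget $E+\lvert y-y'\rvert$ at the same time.

\emph{Greedy steps preserve safety and the budget.} Let the step lead from~$s$ to~$y$. Property~(a) is clear, and by symmetry it suffices to check~(b). If the step goes up, extend the walk in~(b) by going up and jumping back, at extra cost $v=y-s$. If the step goes down, take the walk to~$s$ and go up instead, to~$y+d$. Then jump to~$r$ if the step is small or big, and to~$h$ if it is medium. The jump costs at most~$r+y$: in the first case because $d\leq2r$ and $y\geq-\frac12d$, in the second because $d\leq2r-6$ and $y\geq-3-\frac12d$. Notice that for a downward step we derived~(b) from~(a) alone.

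\emph{A hop preserves safety and increases the budget by its length.} Let the medium step lead from~$s$ to~$y$, both safe with budget~$E$. If $\lVert y-x\rVert=\lvert y-x\rvert$, we simply jump. Otherwise we may assume by symmetry that $\lVert y-x\rVert=e+(g+4-x)$ with $e:=y-g+4$. It suffices to show that
\[
q:=\pi(g+4)=\min\{g+4,r\}
\]
is safe with budget~$E+e$. From~\eqref{eq:medium} and the definition of~$c$ we get
\begin{equation}\label{eq:q}
q\geq g+d-4,\qquad q\geq g+2r-10,\qquad g+q\leq2\min\{g,c\}+4\leq10\enspace.
\end{equation}

We first prove~(a). If the medium step goes down, go up instead and jump from~$y+d$ to~$q$. We have $y+d-q\leq e$ by~\eqref{eq:q}, and $q-y-d\leq e$ because $2y+d\geq2c\geq g+q-4$.

If the medium step goes up, then $e=(r+s)+(4-\frac12\delta)$. By~(b) for~$s$, we can reach~$r$ or~$h$ before this step at cost at most $E+r+s$. From~$r$ go down to $r-u=g+\frac12\delta$, which is within $4-\frac12\delta$ of~$q$. From~$h$ go up to $h+v=g+r-6+\frac12d$. This point is also within $4-\frac12\delta=4-r+\frac12d$ of~$q$, since $g+2r-10\leq q\leq g+4$ and~$d\geq6$. This proves~(a).

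Property~(b) follows as~$q>0$. For~(c) we jump from~$y$ to~$-h$ and need $\lvert y+h\rvert\leq e+r-q$. This amounts to $g+q\leq10$ and $2y\geq g+q+2-2r$. Both follow from~\eqref{eq:q}, because
\[
y\geq\min\{g-\tfrac12\delta,\;c-\tfrac12d\}\geq\min\{g,c\}-(r-3)\enspace.
\]

\emph{Choice of the starting point.} Suppose that some step, other than the last step of a piece, goes down to a point~$\leq3$ or up to a point~$\geq-3$. Start right before this step. By the remarks above, its result is safe with budget~$0$. After one round we reach the negative of the starting point at cost at most~$3$, contradicting Observation~\ref{obs:walk}.

If there is no such step, then each piece, apart from its last step, moves monotonically inside $[-r,-3)$ or inside~$(3,r]$. Keep these choices, and in the last step of each piece take the shorter option, whose length is at most~$r-3$. The resulting~$z$ has additive performance at most $\sum_{t=1}^m\lvert z_t\rvert\leq4(r-3)\leq D+3$, a contradiction.
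\end{proof}

\section{Degrees of greedy maps}
\label{sec:degree}

The \emph{successor}~$P^+$ of a track~$P$ from stage~$i$ is the track from stage~$i$ with point~$-p(t_i+m)$ and pattern $t\mapsto-p(t+m)$. By Lemma~\ref{lem:crossover} we have $\lVert P^+_i-P_i\rVert>3$, so the two tracks start at nearly opposite points of~$C$.

A \emph{lifted track} is a track~$P$ together with a real number $\theta(P)\equiv P_i\pmod8$; we say that it lies \emph{over}~$\theta(P)$. Its successor is lifted so that
\[
3<\theta(P^+)-\theta(P)<5\enspace.
\]

Fix $i\leq k\leq i+n$. For~$\theta\in\BR$, let $F(\theta)\subseteq C$ be the finite, nonempty set of positions~$P_k$ of the tracks from stage~$i$ over~$\theta$. An \emph{obstacle} is a pair $(\xi,x)\in\BR\times C$ with $\xi\equiv-Q_{i+n}$ and $x=Q_k$ for some track~$Q$ from stage~$k$. Lemma~\ref{lem:crossover} gives
\begin{equation}\label{eq:obstacle}
\lVert y-x\rVert>3-\lvert\theta-\xi\rvert\qquad\text{for every obstacle $(\xi,x)$ and every $y\in F(\theta)$.}
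\end{equation}
Each lifted track~$P$ from stage~$i$ yields the obstacle $(\theta(P^+),P_k)$. Hence the first coordinates of obstacles form a closed set that meets every open interval of length~$2$.

Applying~\eqref{eq:obstacle} with $\lvert\theta-\xi\rvert<1$ shows that~$F(\theta)$ lies in an open arc of length~$4$. Let~$H(\theta)$ be the shortest closed arc containing~$F(\theta)$; its length is less than~$4$. Obstacles avoid this whole arc, even at some distance.

\begin{lemma}\label{lem:block}
If $(\xi,x)$ is an obstacle and $\lvert\theta-\xi\rvert\leq2$, then $x\notin H(\theta)$.
\end{lemma}

\begin{proof}
Call an obstacle $(\xi',x')$ \emph{inside} if $x'\in H(\theta)$ and \emph{outside} otherwise, and call $\lvert\theta-\xi'\rvert$ its distance. The end points of~$H(\theta)$ belong to~$F(\theta)$, so~\eqref{eq:obstacle} has two consequences. First, an obstacle at distance at most~$1$ is outside, since~$H(\theta)$ is shorter than~$4$. Second, two obstacles at distances~$\rho',\rho''$ with $\rho'+\rho''\leq2$ cannot be one inside and one outside, since the circle would then be longer than $2(3-\rho')+2(3-\rho'')\geq8$.

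Take obstacles $(\xi^-,x^-)$ and $(\xi^+,x^+)$ with $\xi^-\leq\theta\leq\xi^+$, both as close to~$\theta$ as possible. Their distances sum to less than~$2$, so both are outside.

Now suppose that $(\xi,x)$ is inside. By symmetry let $\xi=\theta-\rho$ with $0\leq\rho\leq2$, and put $\rho^-:=\theta-\xi^-\leq\rho$. Each of the two arcs between~$x$ and~$x^-$ contains an end point of~$H(\theta)$ and is therefore longer than $6-\rho-\rho^-$. One of them contains a point of~$F(\xi^-)$ and is therefore longer than $6-(\rho-\rho^-)$. So the circle is longer than $12-2\rho\geq8$, a contradiction.
\end{proof}

We can now lift~$F$ to the real line. There is a continuous real function $f=f_{i,k}$ on the lifted tracks from stage~$i$ such that $f(P)\equiv P_k\pmod8$ and any two values over the same~$\theta$ differ by less than~$4$. Indeed, near any given~$\theta$ all the sets~$F(\theta')$ lie in one open arc of length~$4$, so~$f$ exists locally. By Observation~\ref{obs:constant} it is unique on any interval up to a constant in~$8\BZ$, so the local definitions can be patched together. By uniqueness, adding~$8$ to~$\theta(P)$ changes~$f(P)$ by a fixed multiple of~$8$. We write this multiple as~$8\deg(i,k)$.

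Taking $f(P)=\theta(P)$ for $k=i$, and $f(P)=-\theta(P^+)$ for $k=i+n$, we find
\begin{equation}\label{eq:degrees}
\deg(i,i)=1\qquad\text{and}\qquad\deg(i,i+n)=-1\enspace.
\end{equation}
Lemma~\ref{lem:block} and Observation~\ref{obs:constant} imply the following.
\begin{equation}\label{eq:side}
\text{For an obstacle $(\xi,x)$, all values of $f$ over $[\xi-2,\xi+2]$ lie in one component of $\BR\setminus(x+8\BZ)$.}
\end{equation}

\begin{lemma}\label{lem:lift}
Let~$P$ and~$P'$ be lifted tracks from stage~$i$.
\begin{enumerate}[(i)]
\item If $\lvert\theta(P)-\theta(P')\rvert\leq2$, then $\lvert f(P)-f(P')\rvert<4$.
\item If $\theta(P)=\theta(P')$ and $\lvert f(P)-f(P')\rvert>2$, then over each point of the closed interval between $\theta(P^+)$ and~$\theta(P'^+)$ the values of~$f$ differ by less than~$2$.
\item There is an integer $w=w_{i,k}$, independent of~$P$, with $8w+3<f(P^+)-f(P)<8w+5$.
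\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), take an obstacle $(\xi,x)$ with~$\xi$ within~$1$ of the midpoint of~$\theta(P)$ and~$\theta(P')$. The distances~$\rho,\rho'$ from~$\xi$ to these two points satisfy $\rho+\rho'\leq2$. By~\eqref{eq:obstacle} and~\eqref{eq:side}, for a suitable real representative of~$x$ we have $\lvert f(P)-x-4\rvert<1+\rho$ and $\lvert f(P')-x-4\rvert<1+\rho'$. This proves~(i).

Now let $\theta(P)=\theta(P')$, and let $y:=f(P)\leq y':=f(P')$, say. The closed interval~$I$ between $\theta(P^+)$ and~$\theta(P'^+)$ is shorter than~$2$. Apply~\eqref{eq:side} to the obstacles given by~$P$ and~$P'$. It shows that all values of~$f$ over~$I$ lie in one component~$K$ of $\BR\setminus(\{y,y'\}+8\BZ)$.

Consider a point of~$I$ at distances~$\rho$ and~$\rho'$ from $\theta(P^+)$ and~$\theta(P'^+)$. By~\eqref{eq:obstacle}, the values over it are more than~$3-\rho$ away from one end of~$K$ and more than~$3-\rho'$ away from the other. Since $\rho+\rho'<2$, the component~$K$ is longer than~$4$. As $y'-y<4$, it follows that
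\[
K=(y'+8j,\;y+8j+8)\qquad\text{for some $j\in\BZ$,}
\]
and that the values over one point of~$I$ differ by less than $4-(y'-y)$. This proves~(ii).

Moreover, $f(P^+)-f(P)$ and $f(P'^+)-f(P')$ both lie in $(8j,8j+8)$. By~\eqref{eq:obstacle} such differences are always more than~$3$ away from~$8\BZ$. Hence $\lfloor(f(P^+)-f(P))/8\rfloor$ is continuous in~$P$ and depends only on~$\theta(P)$. Observation~\ref{obs:constant} gives~(iii).
\end{proof}

For maps with jumps, the degree of a composition need not be the product of the degrees. Here it is, because by part~(ii) a long jump always lies opposite an interval that has only short jumps.

\begin{lemma}\label{lem:product}
For $i\leq k<i+n$ we have $\deg(i,k+1)=\deg(i,k)\cdot\deg(k,k+1)$.
\end{lemma}

\begin{proof}
We may assume~$k>i$. For a lifted track~$P$ from stage~$i$, let~$T(P)$ be its tail from stage~$k$, lifted so as to lie over~$f_{i,k}(P)$. Then
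\[
\ell(P):=\tfrac18\bigl(f_{i,k+1}(P)-f_{k,k+1}(T(P))\bigr)
\]
is a continuous function with integer values. Adding~$8$ to~$\theta(P)$ changes~$\ell(P)$ by the difference of the two sides of the claimed equation. So it suffices to show that~$\ell$ is constant, and by Observation~\ref{obs:constant} it suffices to show $\ell(P)=\ell(P')$ whenever $\theta(P)=\theta(P')$.

\emph{Case~1:} $\lvert f_{i,k}(P)-f_{i,k}(P')\rvert\leq2$. The values of~$f_{i,k+1}$ at~$P$ and~$P'$ differ by less than~$4$. By Lemma~\ref{lem:lift}\,(i), so do the values of~$f_{k,k+1}$ at~$T(P)$ and~$T(P')$. Hence $\ell(P)=\ell(P')$.

\emph{Case~2:} $\lvert f_{i,k}(P)-f_{i,k}(P')\rvert>2$. By Lemma~\ref{lem:lift}\,(ii), Case~1 applies over every point between $\theta(P^+)$ and~$\theta(P'^+)$. So Observation~\ref{obs:constant} gives $\ell(P^+)=\ell(P'^+)$. Next, $T(P^+)$ and~$T(P)^+$ are the same track, with lifts differing by~$8w_{i,k}$. Lemma~\ref{lem:lift}\,(iii) therefore yields
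\[
\ell(P^+)-\ell(P)=w_{i,k+1}-w_{k,k+1}-w_{i,k}\deg(k,k+1)\enspace.
\]
The right-hand side does not depend on~$P$. Thus $\ell(P)=\ell(P')$.
\end{proof}

\section{Ruling out a reversal of orientation}
\label{sec:orientation}

By~\eqref{eq:degrees} and Lemma~\ref{lem:product}, the product of~$n$ consecutive integers $\deg(k,k+1)$ is~$-1$. We number the stages so that $\deg(n,n+1)=-1$. Since $\deg(1,n+1)=-1$, Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:wrong}
\deg(1,n)=1\enspace.
\end{equation}
We show that this is incompatible with Lemma~\ref{lem:count}.

From now on, tracks are from stage~$1$, and the \emph{position} of~$P$ means~$P_1$. For a track~$P$ with pattern~$p$, define the greedy pattern
\[
a_P(t):=-p(t+m)\qquad\text{for $t_0\leq t\leq t_1$.}
\]
It ends where~$P^+$ starts.

\begin{lemma}\label{lem:interval}
There is a closed interval $R\subseteq\BR$ of length~$5$ with the following properties. Let~$P$ and~$P'$ be tracks whose positions are represented by $\theta,\theta'\in R$.
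\begin{enumerate}[(i)]
\item We have $\lvert a_P(t_0)-a_{P'}(t_0)\rvert\leq8$. If $\lvert\theta-\theta'\rvert\leq2$, this distance is less than~$4$.
\item If $P'=P^+$, then $a_{P'}(t_0)>a_P(t_0)$ if and only if $\theta'<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Section~\ref{sec:degree} with $(i,k)=(1,n)$. Let~$x_0\in C$ be the common image of the two ends of~$J_n$, and let~$Z\subseteq C$ be the closed set of those~$\theta$ with $x_0\in H(\theta)$. There is an obstacle with second coordinate~$x_0$, so by Lemma~\ref{lem:block} the set~$Z$ misses a closed arc of length~$4$.

Let $\zeta,\zeta'\in Z$. The arcs~$H(\zeta)$ and~$H(\zeta')$ meet, so one of them contains an end point of the other. Say $Q_n\in H(\zeta)$ for a track~$Q$ with position~$\zeta'$. Lemma~\ref{lem:block} gives $\lVert\zeta-Q^+_1\rVert>2$. Together with $\lVert Q^+_1-\zeta'-4\rVert<1$, this implies $\lVert\zeta-\zeta'\rVert<3$. So~$Z$ is contained in an arc shorter than~$3$, and we can choose~$R$ with image disjoint from~$Z$.

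By Observation~\ref{obs:constant} we may normalize $f=f_{1,n}$ so that its values over~$R$ lie in the interior of~$J_n$. For tracks over~$R$ we then have $a_P(t_0)=-\pi(f(P))$. Part~(i) now follows from Lemma~\ref{lem:lift}\,(i).

By~\eqref{eq:wrong}, the difference $f(P)-\theta(P)$ is bounded. Passing to successors repeatedly shows that $w_{1,n}=0$. So the value of~$f$ at~$P^+$ is larger than at~$P$ when~$P^+$ is lifted to $\theta+(3,5)$, and by~\eqref{eq:wrong} it is smaller when~$P^+$ is lifted to $\theta-(3,5)$. Since $a_{P^+}(t_0)\neq a_P(t_0)$ by Observation~\ref{obs:walk}, part~(ii) follows.
\end{proof}

Let $u,v,d,\delta,g$ refer to step~$t_1$. We extend tracks backwards through this step. An \emph{entry} is a track~$P$, with point~$x\in J_1$, together with a direction. The direction determines a \emph{level}~$\lambda$ and a \emph{source}~$s\in S$ as follows:
\begin{align*}
&\text{up, allowed if $x\geq v-r$:}&\lambda&:=x,&s&:=\pi(x)-v;\\
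&\text{down, allowed if $x\leq r-u$:}&\lambda&:=x+8,&s&:=\pi(x)+u.
\end{align*}
Put $\alpha:=v-r$ and $\omega:=r-u+8$. The levels of upward entries fill $[\alpha,g+4]$, and those of downward entries fill $[g+4,\omega]$. If $\lambda\in[\alpha,\omega]$ represents the position of~$P$, then~$P$ has an entry of level~$\lambda$. By~\eqref{eq:medium} we have $\lvert\pi(x)-x\rvert\leq8-d$, and hence every entry satisfies $\lambda+u-8\leq s\leq\lambda-v$. Equivalently,
\begin{equation}\label{eq:source}
r-s\leq\omega-\lambda\qquad\text{and}\qquad s+r\leq\lambda-\alpha\enspace.
\end{equation}
In particular, if two levels differ by more than~$2$, the higher level has the higher source.

In what follows, $N$ counts only the steps strictly between~$t_0$ and~$t_1$. The \emph{index} of an entry is
\[
\nu:=N(a_P)+[a_P(t_1-1)>s]\enspace.
\]
Let~$b$ be any pattern from time~$t_0$ to time~$t_1-1$ that ends at~$s$. It can be continued through step~$t_1$ and then along~$P$. By Observation~\ref{obs:walk}, it therefore stays more than~$3$ away from~$a_P$. If it also satisfies condition~(i) or~(ii) of Lemma~\ref{lem:count}, we call it a \emph{witness} for the entry, and then
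\begin{equation}\label{eq:index}
\nu=N(b)+[a_P(t_0)>b(t_0)]\enspace.
\end{equation}
A backward greedy pattern ending at~$s$ is always a witness.

Suppose that two entries have positions represented by points of~$R$ at distance at most~$2$, and that they have witnesses~$b,b'$ with $b(t_0)=b'(t_0)$. By Lemma~\ref{lem:interval}\,(i), the two points~$a_P(t_0)$ lie on the same side of~$b(t_0)$. So the indices~$\nu,\nu'$ of the two entries satisfy
\begin{equation}\label{eq:compare}
\nu-N(b)=\nu'-N(b')\enspace.
\end{equation}

\begin{lemma}\label{lem:index}
For each~$j\in\BZ$, all entries with level in~$R+8j$ have the same index~$\nu_j$.
\end{lemma}

\begin{proof}
The index is continuous on the upward entries, since $\lvert a_P(t_1-1)-s\rvert>3$. Upward entries of equal level have the same source and hence a common witness. By~\eqref{eq:compare} and Observation~\ref{obs:constant}, the index is constant on the upward entries with level in~$R+8j$. The same holds for the downward entries.

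If both kinds occur, then~$R+8j$ contains $[g+2,g+4]$ or $[g+4,g+6]$. Consider the first case; the second is symmetric. By~\eqref{eq:medium}, the point $x':=\pi(g-4)+d$ lies in $S\cap[g+2,g+4]$. An upward entry of level~$x'$ has the same source as a downward entry of level~$g+4$. By~\eqref{eq:compare} they have the same index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $R=[\gamma,\gamma+5]$. Take tracks~$P$ and~$P'$ with positions $\gamma+5$ and~$\gamma$, respectively. Their successors have positions represented by some $\tau\in(\gamma,\gamma+2)$ and $\tau'\in(\gamma+3,\gamma+5)$. Put
\[
a:=a_P,\qquad a':=a_{P'},\qquad y:=a(t_1-1),\qquad y':=a'(t_1-1)\enspace.
\]

\emph{The points~$y$ and~$y'$ are near opposite boundaries of the strip.} The last step of~$a$ turns~$P^+$ into an entry with source~$y$ and with level $\tau+8j$ for some~$j$. Since $8\leq D-3$, Lemma~\ref{lem:interval}\,(i) shows that~$a$, up to time~$t_1-1$, is a witness for it. By~\eqref{eq:index} and Lemma~\ref{lem:interval}\,(ii),
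\begin{equation}\label{eq:top}
\nu_j=N(a)+1\enspace.
\end{equation}
If $\gamma+5+8j\leq\omega$, then~$P$ has an entry of level $\gamma+5+8j$. Its source is above~$y$, so its index is~$N(a)$, contradicting~\eqref{eq:top}. Hence $\omega_0:=\omega-8j$ satisfies $\tau\leq\omega_0<\gamma+5$.

In the same way, $P'^+$ has an entry with source~$y'$, some level $\tau'+8j'$, and index~$N(a')$. An entry of~$P'$ of level $\gamma+8j'$ would have index~$N(a')+1$. Hence $\alpha_0:=\alpha-8j'$ satisfies $\gamma<\alpha_0\leq\tau'$.

Both~$\alpha_0$ and~$\omega_0$ lie in~$R$, and $\alpha_0-\omega_0\equiv-\delta\pmod8$. So
\[
\kappa:=\alpha_0-\omega_0=8-\delta\in(0,2)\enspace.
\]
By~\eqref{eq:source} we have
\begin{equation}\label{eq:near}
r-y<\omega_0-\gamma\qquad\text{and}\qquad y'+r<\gamma+5-\alpha_0\enspace,
\end{equation}
and the two right-hand sides sum to~$5-\kappa$.

The track~$P$ has an entry of level $\gamma+5+8j'$; let~$s$ be its source. The index of this entry is at most~$N(a)+1$, so~\eqref{eq:top} gives
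\begin{equation}\label{eq:false}
\nu_{j'}\leq\nu_j\enspace.
\end{equation}

\emph{The preceding step has value close to~$D$.} If $t_1-1=t_0$, then an entry of level~$\omega$, whose source is~$r$, has index~$0$. This contradicts~\eqref{eq:top}. So step~$t_1-1$ is not medium, and by Observation~\ref{obs:merge} it is big. Denote its data by $u^*,v^*,d^*$, and put $\delta^*:=D-d^*\leq6$. We claim that
\begin{equation}\label{eq:tiny}
\delta^*+\kappa<2\enspace.
\end{equation}
If~$a$ went down in this step and~$a'$ went up, then~\eqref{eq:near} would give $d^*\leq(r-y)+(y'+r)<5$, which is false. So~$a$ goes up or~$a'$ goes down.

Assume that~$a$ goes up. Consider the walk that starts at~$s$ at time~$t_1-1$, enters~$P$, and follows~$P$ until time $t_1+m-2$. In the next step it takes the option not taken by~$P$, which leads to~$-(y-d^*)$, and then it jumps to~$-s$. Observation~\ref{obs:walk} gives $\lvert y-d^*-s\rvert>3$. By~\eqref{eq:greedy} we have $y-d^*-s\leq r-\frac12d^*\leq3$. Hence, by~\eqref{eq:source} and~\eqref{eq:near},
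\[
3<s+d^*-y=(s+r)+(r-y)-\delta^*<5-\kappa-\delta^*\enspace,
\]
which proves~\eqref{eq:tiny}. If~$a'$ goes down, the mirror image of this argument applies, using the entry of~$P'$ of level $\gamma+8j$.

\emph{The contradiction.} By~\eqref{eq:tiny}, at least one of the intervals $[\omega_0-\delta^*,\alpha_0]$ and $[\omega_0,\alpha_0+\delta^*]$ lies in~$R$. Accordingly, let $(\sigma,\sigma')$ be $(\delta^*,0)$ or $(0,\delta^*)$. Take a downward entry of level~$\omega-\sigma$ and an upward entry of level~$\alpha+\sigma'$. Their indices are~$\nu_j$ and~$\nu_{j'}$, and their positions are represented in~$R$ at distance $\delta^*+\kappa<2$.

Their sources $r-\sigma$ and $-r+\sigma'$ differ by exactly~$d^*$. So both are reached in step~$t_1-1$ from one point of~$S$, the first by going up and the second by going down. Extend this point to time~$t_0$ by a backward greedy pattern. Since $d^*>D-3$, we obtain witnesses~$b$ and~$b'$ with a common start and with $N(b')=N(b)+1$. Now~\eqref{eq:compare} gives $\nu_{j'}=\nu_j+1$, contradicting~\eqref{eq:false}.

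Thus there is no counterexample. This proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

Together with the lower bound reported in~\cite{Unda}, Theorem~\ref{thm:main} places the worst-case load increase between~$\frac98D$ and~$\frac{16}{13}D$. We have not determined its exact value, and in particular we do not know whether~$\frac98D$ always suffices.

A more modest goal is to prove the bound~$\frac{17}{14}D$ for all instances. The assumption on medium demands in Theorem~\ref{thm:general} is needed only for the inequalities~\eqref{eq:medium}. These ensure that an unevenly split demand still fits on a circle of length~$8$, and Lemma~\ref{lem:block} leaves no room for a longer circle.

Unlike the proofs in~\cite{SSW,Skutella}, ours does not provide a linear-time algorithm. For any~$\eps>0$, however, one can round all~$u_t$ and~$v_t$ to multiples of $\eps D/(2m)$ and solve the rounded instance optimally by dynamic programming over the start point and the current point of a pattern. Rounding changes the additive performance of each solution by at most~$\frac12\eps D$. This finds a routing with load increase at most $(\frac{16}{13}+\eps)D$ in time polynomial in the input size and~$1/\eps$.

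\end{document}
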